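\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\QED}{\hfill$\blacksquare$}

\title{\bf Sharp finite-sample optimality of the Bayesian criterion for re-randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bayesian re-randomization procedure ReB of Liu, Han, Rubin and Deng minimizes the prior-averaged asymptotic variance of the difference-in-means estimator when the number of covariates and the acceptance probability $\alpha$ are fixed. We remove both restrictions, together with the passage to the limit. ReB minimizes the exact Bayes risk among all designs that can be selected from an average of $1/\alpha$ complete randomizations. The minimum differs from its weighted chi-square approximation by at most $C\sqrt{\kappa\log(e/\alpha)/N}$ times the variance explained by the covariates. Here $N$ is the sample size, $\kappa$ is a kurtosis, and $C$ depends only on the allocation ratio. The bound holds for every covariate matrix of any dimension, every prior with finite second moments and every $\alpha$, and it is optimal up to the constant. We also prove a prior-free form: the mean squared errors attainable in the actual experiment and in its Gaussian approximation agree at the same rate, simultaneously for all potential outcomes.
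\end{abstract}

\section{Introduction}

A completely randomized experiment balances covariates on average, but a particular assignment may be badly unbalanced. Re-randomization discards such assignments before the experiment is run. \citet{MR12} formalized this practice using the Mahalanobis distance (ReM), and \citet{LDR18} derived the large-sample distribution of the resulting estimator.

Later work has asked which measure of imbalance should be used. \citet{LHRD} placed a prior on the regression coefficients and obtained the procedure ReB, which thresholds a quadratic form determined by the second moment of the prior. Their main theorem states that ReB has the smallest prior-averaged asymptotic variance among regular rules with a given limiting acceptance probability $\alpha$. \citet{LLLD23} and \citet{SB24} compared other quadratic criteria, and \citet{HD26} treated factorial designs. These results let the sample size $N$ grow while the number of covariates $p$ stays fixed.

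However, the choice of criterion matters most when $p$ is large, and a substantial gain may then require a very small $\alpha$. \citet{WL22} allowed $p\to\infty$ and $\alpha\to0$ for ReM. Their moment condition forces $p=o(N^{2/7})$, and $\alpha$ must dominate a Berry--Esseen error whose bound is at best of order $N^{-1/2}$. Gaussian approximations for balls \citep{FK24,NSSU26} likewise control absolute errors of probabilities, so they are uninformative about exponentially rare acceptance events. The designs of \citet{HSSZ24} and \citet{GSZ26} have strong finite-sample covariance bounds, which address a different constraint. To our knowledge, none of these works determines the best precision attainable at a given acceptance probability when $p$ and $\alpha$ are unrestricted.

This study determines it, with an error of optimal order. We first note that ReB is exactly optimal among all designs of the same sampling cost. This step is elementary. The main result, Theorem~\ref{thm:main}, shows that the Gaussian formula of \citet{LHRD} gives the optimal risk up to $C\sqrt{\kappa\log(e/\alpha)/N}$ times the explained variance. The number of covariates does not enter, and there is no condition on eigenvalues or leverages. When the kurtosis $\kappa$ is bounded, the formula therefore holds throughout the range $\log(1/\alpha)=o(N)$, even if $p>N$. Neither the rate nor this range can be improved. A minimax argument then converts the result into a statement about fixed potential outcomes.

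Several ingredients of the proofs come from earlier work. Quadratic design objectives derived from priors appear in \citet{Kallus18}. We use the coupling of \citet{Hajek60}, the method of \citet{Stein72}, and exponential tilting in the manner of \citet{BR60}. The bound on a Gaussian measure weighted by a positive definite function is the Gaussian domination argument of \citet{FSS76} and \citet{Ban93}. Biasing each assignment by a linear function of the past is the idea behind the self-balancing walk of \citet{ALS21}.

The paper is arranged as follows. Section~\ref{sec:not} introduces the notation and recalls the asymptotic theory. Section~\ref{sec:main} presents the results, and Section~\ref{sec:disc} discusses their limits. All proofs are in the Supplementary Material.

\section{Notation and preliminaries}\label{sec:not}

Unit $i\in\{1,\dots,N\}$ has potential outcomes $Y_i(1),Y_i(0)$ and covariates $X_i\in\mathbb R^p$. An assignment $W\in\{0,1\}^N$ treats exactly $N_t$ units. Put $r_1=N_t/N$ and $r_0=1-r_1$, and fix $r_*>0$ with $r_0,r_1\ge r_*$. \emph{Throughout, $C$ and $c$ denote positive constants that depend only on $r_*$.}

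Let $\tau$ be the average causal effect, and let $\hat\tau$ and $D$ be the differences in means of the observed outcomes and of the covariates. With $y_i=r_0Y_i(1)+r_1Y_i(0)$,
\begin{equation}\label{eq:lin}
\hat\tau-\tau=\frac1{Nr_0r_1}\sum_{i}(W_i-r_1)y_i,\qquad
D=\frac1{Nr_0r_1}\sum_{i}(W_i-r_1)X_i .
\end{equation}
Write $P_0$ for complete randomization. Under $P_0$, let $V_{\tau\tau}$ be the variance of $\sqrt N(\hat\tau-\tau)$ and $V_{xx}$ the covariance matrix of $\sqrt ND$. The latter may be singular.

\subsection{Designs with a given acceptance probability}

A design is a distribution $P$ on the assignments. For $\alpha\in(0,1)$, define
\[
\cD_\alpha=\{P:\ P(w)\le P_0(w)/\alpha\ \text{ for all }w\},\qquad L=\log(e/\alpha).
\]
The class $\cD_\alpha$ contains every re-randomization rule with acceptance probability at least $\alpha$, whether or not the rule is symmetric, continuous, or a function of $D$.

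For an integrable random variable $Y$ with quantile function $F_Y^{-1}$, define the lower-tail mean
\[
m_\alpha(Y)=\frac1\alpha\int_0^\alpha F_Y^{-1}(u)\,du .
\]

\subsection{The Bayesian criterion and its asymptotic theory}

Let $\beta\in\mathbb R^p$ have prior $\pi$ with finite second moment $\Lambda_\pi=\E_\pi\beta\beta^\top$. The imbalance measure of ReB is
\[
d_\pi=N\,D^\top\Lambda_\pi D .
\]
Let $\chi^2_\lambda=\sum_j\lambda_jG_j^2$, where the $G_j$ are independent standard Gaussian variables and the $\lambda_j$ are the eigenvalues of $V_{xx}^{1/2}\Lambda_\pi V_{xx}^{1/2}$. Denote its $\alpha$-quantile by $\xi_{\alpha,\lambda}$.

\citet[Theorem 3 of the arXiv version]{LHRD} take $p$, $\pi$ and $\alpha$ fixed and assume the conditions of the finite-population central limit theorem. They consider symmetric, almost surely continuous rules based on $(\sqrt ND,V_{xx})$ with limiting acceptance probability $\alpha$. They show that the rule $d_\pi\le\xi_{\alpha,\lambda}$ belongs to this class and minimizes the prior average of the asymptotic variance. The minimum is a residual term, common to all rules, plus the limit of
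\[
m_\alpha(\chi^2_\lambda)=\E(\chi^2_\lambda\mid\chi^2_\lambda\le\xi_{\alpha,\lambda}).
\]

\section{Finite-sample theory for ReB}\label{sec:main}

\subsection{Exact optimality}

A finite-sample Bayes risk needs a prior on the residuals as well. We suppose that $y_i=\beta_0+X_i^\top\beta+\epsilon_i$, where $\beta\sim\pi$ and, given $\beta$, the $\epsilon_i$ are uncorrelated with mean zero and variance $s^2\ge0$. Since $p$ is unrestricted, this involves no loss of generality. Any prior on the potential outcomes with finite second moments is obtained by taking $p=N$, the unit indicators as covariates, $\beta=y$ and $s=0$. Section~\ref{sec:freq} dispenses with priors altogether. The Bayes risk of a design is
\[
\mathcal R_\pi(P)=N\,\E_\pi\E_P(\hat\tau-\tau)^2 .
\]

Let $a_\alpha$ be the $\alpha$-quantile of $d_\pi$ under $P_0$. By \emph{ReB at level $\alpha$} we mean the rule that accepts when $d_\pi<a_\alpha$, rejects when $d_\pi>a_\alpha$, and randomizes at $d_\pi=a_\alpha$ so that the acceptance probability is exactly $\alpha$. Every rule $d_\pi\le a$ that is nontrivial, including one with $a=\xi_{\alpha,\lambda}$, is ReB at the level given by its own acceptance probability.

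\begin{theorem}\label{thm:exact}
(a) A design lies in $\cD_\alpha$ if and only if it can be produced by drawing independent complete randomizations up to a stopping time with mean at most $1/\alpha$ and then selecting one of the draws.

(b) ReB at level $\alpha$ minimizes $\mathcal R_\pi$ over $\cD_\alpha$. The minimum is $s^2/(r_0r_1)+m_\alpha(d_\pi)$, where $d_\pi$ has its distribution under $P_0$.
\end{theorem}

\subsection{The optimal risk}

It remains to evaluate $m_\alpha(d_\pi)$. Define
\[
S_\pi=\tr(\Lambda_\pi V_{xx}),\qquad
q_i=(X_i-\bar X)^\top\Lambda_\pi(X_i-\bar X),\qquad
\kappa_\pi=\frac{N\sum_iq_i^2}{(\sum_iq_i)^2}.
\]
Thus $S_\pi=\E_{P_0}d_\pi$ is the part of the risk of complete randomization that the covariates explain. We assume $S_\pi>0$. The quantity $\kappa_\pi\in[1,N]$ is the ordinary kurtosis of $X_i^\top\beta$ when $\pi$ is a point mass. It is bounded whenever the $q_i$ are of comparable size. The following theorem is our main result.

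\begin{theorem}\label{thm:main}
For every $N$ and $p$, every covariate matrix, every prior $\pi$ and every $\alpha\in(0,1)$,
\[
\left|\min_{P\in\cD_\alpha}\mathcal R_\pi(P)-\frac{s^2}{r_0r_1}-m_\alpha(\chi^2_\lambda)\right|
\le C\,S_\pi\min\left\{1,\sqrt{\frac{\kappa_\pi\log(e/\alpha)}{N}}\right\}.
\]
\end{theorem}

Theorem~\ref{thm:main} says that ReB attains the Gaussian value up to the stated error, and that no design of the same cost beats it by more. Complete randomization has risk at least $S_\pi$, so the proportional reduction in risk is given by the Gaussian formula to within $C\sqrt{\kappa_\pi L/N}$.

For example, suppose $V_{xx}$ is nonsingular and take $\Lambda_\pi=V_{xx}^{-1}$, which gives ReM. Let $h_i$ be the leverages of the centered covariates. The mean Mahalanobis distance of an accepted assignment, divided by $p$, is then within $C\sqrt{L\sum_ih_i^2}/p$ of the factor $\E(\chi^2_p\mid\chi^2_p\le\xi_{\alpha,p})/p$ of \citet{MR12}, where $\xi_{\alpha,p}$ is the $\alpha$-quantile of $\chi^2_p$. With comparable leverages, the error is $O(\sqrt{L/N})$ for all $p<N$.

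The next theorem shows that the dependence on each of $N$, $\alpha$ and $\kappa_\pi$ is the correct one.

\begin{theorem}\label{thm:sharp}
Let $N_t=N/2$ and $2\le k\le\min(p,N-1)$. There are covariates and a prior with $N/(4k)\le\kappa_\pi\le2N/k$ such that, for every $\alpha\le1/2$,
\[
m_\alpha(d_\pi)-m_\alpha(\chi^2_\lambda)\ge c\,S_\pi\min\left\{1,\sqrt{\frac{\kappa_\pi\log(e/\alpha)}{N}}\right\}.
\]
\end{theorem}

Together, the two theorems identify the range in which the asymptotic formula is valid.

\begin{corollary}\label{cor:range}
Let $N\to\infty$, with $p$, $\pi$ and $\alpha$ depending on $N$. If $\kappa_\pi\min\{p,\log(e/\alpha)\}=o(N)$, then
\[
m_\alpha(d_\pi)-m_\alpha(\chi^2_\lambda)=o(S_\pi).
\]
If instead $N_t=N/2$ and $\min\{p,\log(e/\alpha)\}\ge\gamma N$ for a fixed $\gamma>0$, this conclusion fails for some covariates and priors with bounded $\kappa_\pi$.
\end{corollary}

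They also relate the exact threshold to the chi-square threshold.

\begin{corollary}\label{cor:thr}
Let $0<\delta\le1/2$ and $(1+\delta)\alpha<1$. With $\varepsilon=CS_\pi\sqrt{\kappa_\pi L/N}$,
\[
\xi_{(1-\delta)\alpha,\lambda}-\varepsilon/\delta\ \le\ a_\alpha\ \le\ \xi_{(1+\delta)\alpha,\lambda}+\varepsilon/\delta .
\]
\end{corollary}

Under the conditions of \citet{LHRD}, $S_\pi$ is bounded and $\max_iq_i/N\to0$, which gives $\varepsilon\to0$. Hence the two thresholds have the same limit, and Theorems~\ref{thm:exact} and~\ref{thm:main} recover the optimal value found there.

\subsection{Frequentist properties}\label{sec:freq}

Now regard the potential outcomes as fixed. Put $Z_0=(W-r_1\one)/\sqrt{r_0r_1}$ and $\tilde y=y-\bar y\one$. By \eqref{eq:lin},
\[
\MSE_y(P):=N\,\E_P(\hat\tau-\tau)^2=\E_P(\tilde y^\top Z_0)^2/(Nr_0r_1).
\]
Asymptotic theory replaces $Z_0$ by a Gaussian vector $Z_*$ with the mean and covariance that $Z_0$ has under $P_0$. Let $\cD^*_\alpha$ be the set of distributions with density at most $1/\alpha$ relative to the law of $Z_*$. For $P^*\in\cD_\alpha^*$, define $\MSE_y(P^*)$ by the last expression above with $Z_*$ in place of $Z_0$. For nonconstant $y$, let $\kappa_y=N\sum_i\tilde y_i^4/(\sum_i\tilde y_i^2)^2$.

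\begin{theorem}\label{thm:freq}
For every $P^*\in\cD^*_\alpha$ there is a design $P\in\cD_\alpha$ such that, simultaneously for all nonconstant $y$,
\[
\MSE_y(P)\le\MSE_y(P^*)+C\,V_{\tau\tau}\sqrt{\kappa_y\log(e/\alpha)/N}.
\]
The same statement holds with the roles of $\cD_\alpha$ and $\cD^*_\alpha$ exchanged.
\end{theorem}

The error here does not involve the covariates at all. Taking $P^*$ to be the Gaussian version of ReB gives the following.

\begin{corollary}\label{cor:freq}
For all covariates, priors and $\alpha$, there is a design $P\in\cD_\alpha$ such that, for all nonconstant $y$,
\[
\MSE_y(P)\le(1-R^2)V_{\tau\tau}
+\E\big\{(\beta_y^\top B)^2\mid B^\top\Lambda_\pi B\le\xi_{\alpha,\lambda}\big\}
+C\,V_{\tau\tau}\sqrt{\kappa_yL/N}.
\]
Here $B\sim\mathcal N(0,V_{xx})$, and $\beta_y$ and $R^2$ are a slope vector and the squared multiple correlation in the least-squares regression of $y$ on the covariates.
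\end{corollary}

The first two terms form the variance expression that \citet{LHRD} average over the prior. It is thus attainable in finite samples, up to the stated error, with no model for the residuals. When $N_t=N/2$, averaging $P$ with its image under $W\mapsto\one-W$ preserves the bound and makes $\hat\tau$ unbiased.

\section{Conclusion and Discussions}\label{sec:disc}

We have shown that the Bayesian criterion is optimal in finite samples, and that the Gaussian expression for its risk has a worst-case error of exact order $\min\{1,\sqrt{\kappa_\pi\log(e/\alpha)/N}\}$ relative to the explained variance. What limits the approximation is the logarithm of the sampling cost, and adding covariates does not weaken the guarantee.

Some questions remain. Theorem~\ref{thm:sharp} concerns the risk, and we do not claim that the threshold comparison in Corollary~\ref{cor:thr} has the optimal rate. We have not tracked the dependence of $C$ on the allocation ratio. The design in Corollary~\ref{cor:freq} comes from the minimax theorem and need not be ReB with prior $\pi$. Finally, our results concern mean squared errors and do not provide limit distributions or confidence intervals.

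\begin{thebibliography}{99}\small
\bibitem[Alweiss et al.(2021)]{ALS21} Alweiss, R., Liu, Y. P. and Sawhney, M. (2021). Discrepancy minimization via a self-balancing walk. \emph{Proc. 53rd ACM STOC}, 14--20.
\bibitem[Bahadur and Ranga Rao(1960)]{BR60} Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1015--1027.
\bibitem[Banaszczyk(1993)]{Ban93} Banaszczyk, W. (1993). New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 625--635.
\bibitem[Efron and Stein(1981)]{ES81} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596.
\bibitem[Fang and Koike(2024)]{FK24} Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34. arXiv:2009.00339.
\bibitem[Fr\"ohlich et al.(1976)]{FSS76} Fr\"ohlich, J., Simon, B. and Spencer, T. (1976). Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50, 79--95.
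\bibitem[Guo et al.(2026)]{GSZ26} Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.
\bibitem[H\'ajek(1960)]{Hajek60} H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.
\bibitem[Han and Deng(2026)]{HD26} Han, T. and Deng, K. (2026). Data-adaptive rerandomization for $2^K$ factorial designs. arXiv:2609.02078.
\bibitem[Harshaw et al.(2024)]{HSSZ24} Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} 119, 2934--2946.
\bibitem[Kallus(2018)]{Kallus18} Kallus, N. (2018). Optimal a priori balance in the design of controlled experiments. \emph{J. R. Stat. Soc. B} 80, 85--112.
\bibitem[Li et al.(2018)]{LDR18} Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment--control experiments. \emph{Proc. Natl. Acad. Sci.} 115, 9157--9162.
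\bibitem[Liu et al.(2025)]{LHRD} Liu, Z., Han, T., Rubin, D. B. and Deng, K. (2025). A Bayesian criterion for rerandomization. \emph{J. Amer. Statist. Assoc.}, doi:10.1080/01621459.2025.2507432. arXiv:2303.07904.
\bibitem[Lov\'asz and Vempala(2007)]{LV07} Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.
\bibitem[Lu et al.(2023)]{LLLD23} Lu, X., Liu, T., Liu, H. and Ding, P. (2023). Design-based theory for cluster rerandomization. \emph{Biometrika} 110, 467--483.
\bibitem[Morgan and Rubin(2012)]{MR12} Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40, 1263--1282.
\bibitem[Naumov et al.(2026)]{NSSU26} Naumov, A., Samsonov, S., Spokoiny, V. and Ulyanov, V. (2026). Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722.
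\bibitem[Pr\'ekopa(1973)]{Pre73} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
\bibitem[Rockafellar and Uryasev(2000)]{RU00} Rockafellar, R. T. and Uryasev, S. (2000). Optimization of conditional value-at-risk. \emph{J. Risk} 2(3), 21--41.
\bibitem[Schindl and Branson(2024)]{SB24} Schindl, K. and Branson, Z. (2024). A unified framework for rerandomization using quadratic forms. arXiv:2403.12815.
\bibitem[Stein(1972)]{Stein72} Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp.} 2, 583--602.
\bibitem[Wang and Li(2022)]{WL22} Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} 50, 3439--3465.
\end{thebibliography}

\newpage
\appendix
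\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Technical Proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

(a) Let $n$ be the stopping time. The event $\{n\ge j\}$ is independent of the $j$th draw. Hence the probability of selecting $w$ is at most $\sum_j\PP(n\ge j)P_0(w)\le P_0(w)/\alpha$. Conversely, $P\in\cD_\alpha$ is produced by accepting a draw $w$ with probability $\alpha P(w)/P_0(w)$.

(b) Since $\sum_i(W_i-r_1)=0$ and $\sum_i(W_i-r_1)^2=Nr_0r_1$, equation \eqref{eq:lin} gives $\mathcal R_\pi(P)=s^2/(r_0r_1)+\E_Pd_\pi$. Now let $0\le\psi\le1/\alpha$ and $\E\psi=1$. For every real $x$,
\[
\E(\psi Y)=x-\E\{\psi(x-Y)\}\ge x-\E(x-Y)_+/\alpha .
\]
Equality holds when $x=F_Y^{-1}(\alpha)$, $\psi=1/\alpha$ on $\{Y<x\}$ and $\psi=0$ on $\{Y>x\}$. This proves (b), and also the formula of \citet{RU00}:
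\begin{equation}\label{eq:dual}
m_\alpha(Y)=\min_\psi\E(\psi Y)=\max_x\{x-\E(x-Y)_+/\alpha\}.
\end{equation}
\QED

\subsection{Useful Lemmas for Theorem \ref{thm:main}}

Write $r=r_1$ and $\sigma=\sqrt{r_0r_1}$. Let $Z$ have \emph{independent} coordinates distributed as $(\mathrm{Bernoulli}(r)-r)/\sigma$, let $G\sim\mathcal N(0,\Id)$, and let $Z_0$ have its law under $P_0$. For a positive semidefinite $N\times N$ matrix $K$, put
\[
\Delta(K)=\Big(\sum_iK_{ii}^2\Big)^{1/2},\qquad\text{so that}\quad\tr K\le\sqrt N\,\Delta(K).
\]
The first lemma removes the constraint on the group sizes. The second bounds Laplace transforms.

\begin{lemma}\label{lem:hajek}
If $K\one=0$, then $|m_\alpha(Z_0^\top KZ_0)-m_\alpha(Z^\top KZ)|\le C\Delta(K)\sqrt L$.
\end{lemma}

\begin{lemma}\label{lem:upper}
For every real positive semidefinite $A$ and every $w\in\mathbb R^N$,
\[
\E\,e^{w^\top Z-Z^\top AZ/2}\le\det(\Id+A)^{-1/2}\exp\{Cw^\top(\Id+A)^{-1}w+C\Delta(A)^2\}.
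\]
\end{lemma}

In the remaining lemmas, $K$ is positive semidefinite with $\Delta(K)=1$, and in this part $\lambda_j$ denotes its eigenvalues. Let $Q=Z^\top KZ/2$ and $Q_G=G^\top KG/2$, with distribution functions $F$ and $F_G$. Set
\[
M(z)=\E e^{-zQ},\qquad M_G(z)=\E e^{-zQ_G}=\prod_j(1+z\lambda_j)^{-1/2},\qquad H(x)=\E(x-Q)_+=\int_{-\infty}^xF,
\]
and define $H_G$ in the same way. Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:Mup}
M(t)\le M_G(t)\,e^{C_0t^2}\qquad(t>0),
\end{equation}
where $C_0$ depends only on $r_*$. For $t>0$, define
\begin{gather*}
\omega(t)=\frac12\sum_j\frac{\lambda_j}{1+t\lambda_j},\qquad q(t)=\omega(t)+\frac1t,\\
\cI(t)=-\log M_G(t)-t\omega(t),\qquad b(t)^2=1+\frac12\sum_j\Big(\frac{t\lambda_j}{1+t\lambda_j}\Big)^2 .
\end{gather*}
The function $q$ is a decreasing bijection of $(0,\infty)$, and $\cI'(t)=-t\omega'(t)>0$. Since $-\log(1-x)-x\ge x^2/2$ on $[0,1)$, we have $b(t)^2\le1+2\cI(t)$.

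\begin{lemma}\label{lem:core}
If $z=t+\mathrm is$ with $0<t\le1$ and $s\in\mathbb R$, then $|M(z)-M_G(z)|\le C\min(1,|z|^2)M_G(t)$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
(a) With $c_0=1/25$, we have $F_G(x)e^{-tx}\ge c_0M_G(t)/b(t)$ whenever $|x-q(t)|\le c_0b(t)/t$.

(b) Define $t_0$ by $q(t_0)=m_\alpha(Q_G)$. Then $L-C\sqrt L\le\cI(t_0)\le L+1$, and $b(t)^2\le5L$ for $t\le t_0$.
\end{lemma}

\begin{lemma}\label{lem:small}
There are $C_1\ge1$ and $t_*\in(0,1]$, depending only on $r_*$, such that with $q=q(t)$,
\[
H(q)\le H_G(q)+Cb(t)F_G(q)\quad\text{if }t\le1,\qquad
H\big(q+C_1b(t)\big)\ge H_G(q)\quad\text{if }t\le t_*.
\]
\end{lemma}

\begin{lemma}\label{lem:large}
Let $J(t)=1+\cI(t)+t^2$. There is $C_2\ge1$, depending only on $r_*$, such that for $t\ge t_*$,
\[
\PP\big\{Q\le\omega(t)+C_2\sqrt{J(t)}\big\}\ge\exp\big\{-\cI(t)-C_2t\sqrt{J(t)}\big\}.
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:hajek}}

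Write $K_{ij}=v_i^\top v_j$, so that $\sum_iv_i=0$. For any treated set, the quadratic form equals $\sigma^{-2}\|S\|^2$, where $S$ is the sum of the $v_i$ over that set.

Change a treated set of size $k$ into one of size $k'$ by removing or adding uniformly chosen units, and call the new sum $S'$. If $k'<k$, then $\E S'=(k'/k)S$. The variance formula for sampling without replacement gives $\E\|S'-\E S'\|^2\le\{(k-k')/k\}\tr K$. If $k'>k$, the same argument applied to the control set gives the bound with $(k'-k)/(N-k)$. When one of $k,k'$ equals $N_t$, the relevant denominator is at least $r_*N$. Therefore
\begin{equation}\label{eq:haj}
\E\|S'\|^2\le\|S\|^2+C|k-k'|\tr K/N .
\end{equation}

With $k'=N_t$, this operation maps Bernoulli sampling to $P_0$, by symmetry. With an independent $k'\sim\mathrm{Binomial}(N,r)$, it maps $P_0$ to Bernoulli sampling. Being a Markov kernel, it preserves the bound $1/\alpha$ on densities. In the second direction, $\E|k-k'|\le\sqrt N$. In the first, Hoeffding's inequality shows that any distribution with density at most $1/\alpha$ satisfies $\PP(|k-N_t|>x\sqrt N)\le2e^{-2x^2}/\alpha$, so $\E|k-k'|\le C\sqrt{NL}$. Apply the operation to the minimizers in \eqref{eq:dual}, and use \eqref{eq:haj} and $\tr K\le\sqrt N\Delta(K)$. \QED

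\subsection{Proof of Lemma \ref{lem:upper}}

Put $v=(\Id+A)^{-1}w$, so that $\|v\|^2+v^\top Av=w^\top(\Id+A)^{-1}w$. For $\theta\sim\mathcal N(0,A)$,
\[
e^{w^\top Z-Z^\top AZ/2}=e^{v^\top Av/2}\,e^{v^\top Z}\,\E_\theta e^{\mathrm i\theta^\top(Z-v)} .
\]
Tilting $Z_j$ by $e^{v_jZ_j}$ changes the success probability to some $p_j$ with $p_j(1-p_j)\ge\sigma^2e^{-|v_j|/\sigma}$. Also, $|1-p_j+p_je^{\mathrm ix}|\le\exp\{-p_j(1-p_j)(1-\cos x)\}$ and $\E e^{v_jZ_j}\le e^{Cv_j^2}$. Hence the expectation in the lemma is at most
\[
e^{Cw^\top(\Id+A)^{-1}w}\,\E e^{-g(\theta)},\qquad
g(\theta)=\sum_j\sigma^2e^{-|v_j|/\sigma}\{1-\cos(\theta_j/\sigma)\}.
\]

The function $e^{-g}$ is the characteristic function of a compound Poisson vector $Y$. So for every $h\in\mathbb R^N$,
\[
\E e^{-g(\theta+h)}=\E\,e^{\mathrm ih^\top Y}e^{-Y^\top AY/2}\le\E e^{-g(\theta)} .
\]
Let $\nu$ be the probability measure with density proportional to $e^{-g}$ relative to $\mathcal N(0,A)$. Gaussian tilting gives $\E e^{x\theta_j-g(\theta)}=e^{x^2A_{jj}/2}\E e^{-g(\theta+xA_{\cdot j})}$. Thus $\E_\nu e^{x\theta_j}\le e^{x^2A_{jj}/2}$ for all real $x$, and so $\E_\nu\theta_j^2\le CA_{jj}$ and $\E_\nu\theta_j^4\le CA_{jj}^2$.

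Finally, $\|\theta\|^2/2-g(\theta)\le C\sum_j(\theta_j^4+|v_j|\theta_j^2)$. By Jensen's inequality,
\[
\frac{\det(\Id+A)^{-1/2}}{\E e^{-g(\theta)}}=\E_\nu e^{g(\theta)-\|\theta\|^2/2}
\ge\exp\Big\{-C\sum_j(A_{jj}^2+v_j^2)\Big\}.
\]
\QED

\medskip
We record a consequence. Rescale $w$ so that $w^\top(\Id+A)^{-1}w=1$, use $x^4\le24\cosh x$, and treat real and imaginary parts separately. If $\Delta(A)\le1$, then for every $w\in\mathbb C^N$,
\begin{equation}\label{eq:four}
\E\,|w^\top Z|^4e^{-Z^\top AZ/2}\le C\{\bar w^\top(\Id+A)^{-1}w\}^2\det(\Id+A)^{-1/2}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:core}}

For $|z|>1$ the claim follows from \eqref{eq:Mup}, so assume $|z|\le1$.

\emph{Step 1: interpolation.} For $\theta\in[0,1]$, let $M_\theta$ be the value of $M(z)$ when $Z$ is replaced by $\sqrt{1-\theta}\,Z+\sqrt\theta\,G$, with $G$ independent of $Z$. Integrating over $G$ gives $M_\theta=\delta\,\E u$, where
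\[
\delta=\prod_k(1+\theta z\lambda_k)^{-1/2},\qquad u=e^{-Z^\top AZ/2},\qquad A=(1-\theta)zK(\Id+\theta zK)^{-1}.
\]
For a vector field $\Phi$, put $\cS(\Phi)=\sum_i\E\{Z_i\Phi_i(Z)-\partial_i\Phi_i(Z)\}$. For $\theta<1$ we have
\[
\frac{dA}{d\theta}=-\frac{A(\Id+A)}{1-\theta},\qquad
\frac{d\log\delta}{d\theta}=-\frac{\tr A}{2(1-\theta)},\qquad
\cS(\nabla u)=\E\big[\{\tr A-Z^\top A(\Id+A)Z\}u\big].
\]
Therefore
\begin{equation}\label{eq:deriv}
\frac{dM_\theta}{d\theta}=-\frac{\delta\,\cS(\nabla u)}{2(1-\theta)} .
\end{equation}

Let $e_k$ be real orthonormal eigenvectors of $K$. The eigenvalues $\gamma_k$ of $A$ satisfy $\re\gamma_k\ge0$ and $|\gamma_k|\le(1-\theta)|z|\lambda_k$. Define
\[
a_i=\sum_k|\gamma_k|e_{ki}^2,\qquad\eta=AZ,\qquad\rho_i=|\eta_i|+\sqrt{a_i}.
\]
Then $|A_{ii}|\le a_i\le(1-\theta)|z|K_{ii}$, and in particular $\sum_ia_i^2\le1$.

\emph{Step 2: the Stein error.} We show that
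\begin{equation}\label{eq:stein}
|\cS(\nabla u)|\le C\,\E\Big(|u|\sum_i\rho_i^4\Big).
\end{equation}
Write $\sup_i$ for the supremum as the $i$th coordinate ranges over $[-r/\sigma,(1-r)/\sigma]$, with the other coordinates fixed. Taylor expansion at $0$ in that coordinate gives
\begin{equation}\label{eq:taylor}
|\cS(\Phi)|\le C\sum_i\E\sup\nolimits_i|\partial_i^2\Phi_i|,\qquad
\Big|\cS(\Phi)-\frac{\E Z_1^3}2\sum_i\E\,\partial_i^2\Phi_i\Big|\le C\sum_i\E\sup\nolimits_i|\partial_i^3\Phi_i| .
\end{equation}
In the $i$th coordinate, $\log|u|$ is a quadratic with second derivative in $[-1,0]$. So $\sup_i|u|$ is at most $C$ times the larger of its two endpoint values, each of which has probability at least $r_*$. It follows that for any function $f$,
\begin{equation}\label{eq:sup}
\E\sup\nolimits_i|fu|\le C\,\E\big(|u|\sup\nolimits_i|f|\big).
\end{equation}
Moreover, $\sup_i|\eta_i|\le C\rho_i$, and
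\[
\partial_i^3u=-(\eta_i^3-3A_{ii}\eta_i)u,\qquad\partial_i^4u=(\eta_i^4-6A_{ii}\eta_i^2+3A_{ii}^2)u .
\]
By \eqref{eq:sup} and the second bound in \eqref{eq:taylor}, it suffices to bound $\E\{u\sum_i(\eta_i^3-3A_{ii}\eta_i)\}$ by the right side of \eqref{eq:stein}.

We write this skewness term as another Stein error. Put
\[
B=A(\Id+A)^{-1},\qquad g_j=\eta_j^2-A_{jj}-2B_{jj},\qquad\Psi=Bg .
\]
Then $\|B\|_{\rm op}\le1$, $|B_{jj}|\le a_j$ and $AB=A-B$. We have $Z^\top(\Id+A)\Psi=\eta^\top g$ and $\sum_i\partial_i\Psi_i=2\sum_j(A_{jj}-B_{jj})\eta_j$. Hence
\[
\cS(\Psi u)=\E\Big\{u\sum_j(\eta_j^3-3A_{jj}\eta_j)\Big\}.
\]
Let $\Psi_i'=\partial_i\Psi_i=2\sum_jB_{ij}A_{ij}\eta_j$ and $\Psi_i''=\partial_i^2\Psi_i=2\sum_jB_{ij}A_{ij}^2$. Then
\[
\partial_i^2(\Psi_iu)=u\{\Psi_i(\eta_i^2-A_{ii})-2\eta_i\Psi_i'+\Psi_i''\}.
\]
Since $\Psi_i$ is quadratic, \eqref{eq:sup} and the first bound in \eqref{eq:taylor} give
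\begin{equation}\label{eq:three}
|\cS(\Psi u)|\le C\,\E\Big[|u|\sum_i\big\{|\Psi_i|\rho_i^2+|\Psi_i'|(\rho_i+\rho_i^2)+|\Psi_i''|(1+\rho_i^2)\big\}\Big].
\end{equation}

Put $U=\sum_i\rho_i^4$. The first of the three sums is at most $\|g\|\sqrt U\le CU$. For the other two, set $f_k=\gamma_k^{1/2}e_k$, so that $A=\sum_kf_kf_k^\top$ and $\sum_k|f_{ki}|^2=a_i$. Let $\circ$ denote the entrywise product. For $x_i\ge0$, the Cauchy--Schwarz inequality and $\|B\|_{\rm op}\le1$ give
\begin{gather*}
\sum_ix_i|\Psi_i'|\le2\sum_k\|x\circ f_k\|\,\|f_k\circ\eta\|
\le2\Big(\sum_ia_ix_i^2\Big)^{1/2}\Big(\sum_ja_j|\eta_j|^2\Big)^{1/2},\\
\sum_i|\Psi_i''|\le2\sum_{k,l}\|f_k\circ f_l\|^2=2\sum_ia_i^2 .
\end{gather*}
Take $x_i=\rho_i+\rho_i^2$. Since $a_i\le\min(1,\rho_i^2)$, the second sum in \eqref{eq:three} is at most $CU$. The third is at most $2(1+\sqrt U)\sum_ia_i^2\le4U$, because $\sum_ia_i^2\le\min(1,U)\le\sqrt U$. This proves \eqref{eq:stein}.

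\emph{Step 3: integration.} We have $|u|=e^{-Z^\top(\re A)Z/2}$, where $\re A$ is positive semidefinite and $\Delta(\re A)\le1$. By Lemma~\ref{lem:upper} and \eqref{eq:four},
\[
\E(|u|\rho_i^4)\le C(a_i^2+b_i^2)\prod_k(1+\re\gamma_k)^{-1/2},\qquad
b_i=\sum_k\frac{|\gamma_k|^2}{1+\re\gamma_k}e_{ki}^2 .
\]
Now $1+\gamma_k=(1+z\lambda_k)/(1+\theta z\lambda_k)$, and $\arg(1+\theta z\lambda_k)$ lies between $0$ and $\arg(1+z\lambda_k)$. Thus
\[
|1+\theta z\lambda_k|(1+\re\gamma_k)=|1+z\lambda_k|\cos\{\arg(1+z\lambda_k)-\arg(1+\theta z\lambda_k)\}\ge1+t\lambda_k .
\]
Consequently $|\delta|\prod_k(1+\re\gamma_k)^{-1/2}\le M_G(t)$. Next, with $x_k=|z|\lambda_k$,
\[
\frac{|\gamma_k|^2}{1+\re\gamma_k}=\frac{(1-\theta)^2x_k^2}{1+(1+\theta)t\lambda_k+\theta x_k^2}\le\frac{(1-\theta)x_k^2}{1+\theta x_k^2},
\qquad\int_0^1\frac{x_k^4\,d\theta}{(1+\theta x_k^2)^2}\le x_k^2 .
\]
Minkowski's inequality gives $\int_0^1b_i^2\,d\theta/(1-\theta)\le(\sum_kx_ke_{ki}^2)^2=|z|^2K_{ii}^2$. The same bound holds with $a_i$ in place of $b_i$. Integrating \eqref{eq:deriv} and using $\sum_iK_{ii}^2=1$ yields $|M_1-M_0|\le C|z|^2M_G(t)$. \QED

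\subsection{Proof of Lemma \ref{lem:gauss}}

(a) Marginals of log-concave functions are log-concave \citep{Pre73}. The set $\{(g,x):g^\top Kg\le2x\}$ is convex, so $F_G$ is log-concave. Hence $tF_G(x)e^{-tx}/M_G(t)$ is a log-concave probability density. Its Laplace transform at $x$ is $tM_G(t+x)/\{(t+x)M_G(t)\}$, so it has mean $q(t)$ and standard deviation $b(t)/t$.

A log-concave density with mean $0$ and variance $1$ is bounded by $1$ and gives each half-line mass at least $1/e$ \citep[Lemmas 5.4 and 5.5]{LV07}. By Chebyshev's inequality, each of $[1/10,3]$ and $[-3,-1/10]$ then has mass at least $1/e-1/10-1/9$. So the density exceeds $1/25$ somewhere in each interval, and hence throughout $[-1/10,1/10]$. Rescaling proves (a).

(b) Let $m=m_\alpha(Q_G)$. Clearly $F_G(m)\le\alpha$. Jensen's inequality for the concave function $\log F_G$ gives $\log F_G(m)\ge\alpha^{-1}\int_0^\alpha\log u\,du=-L$. Also, $M_G(t_0)e^{t_0m}=e^{1-\cI(t_0)}$. Chernoff's bound and (a) give
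\[
c_0e^{1-\cI(t_0)}/b(t_0)\le F_G(m)\le e^{1-\cI(t_0)} .
\]
The second inequality yields $\cI(t_0)\le L+1$, and so $b(t)^2\le2L+3\le5L$ for $t\le t_0$. The first then yields $\cI(t_0)\ge L-\log\{b(t_0)/c_0\}\ge L-C\sqrt L$. \QED

\subsection{Proof of Lemma \ref{lem:small}}

Let $t\le1$ and $f(x)=\{F(x)-F_G(x)\}e^{-tx}$. Its Fourier transform is $\hat f(s)=\{M(z)-M_G(z)\}/z$ with $z=t+\mathrm is$. By Lemma~\ref{lem:core}, $|\hat f(s)|\le CM_G(t)\min(|z|,1/|z|)$. Suppose $\chi\in L^1\cap L^2$ satisfies $|\hat\chi(s)|\le2/|s|$ and $\int_{-t}^t|\hat\chi|\le2\pi$. Parseval's identity gives
\begin{equation}\label{eq:pars}
\Big|\int\chi f\Big|\le CM_G(t)\Big\{t+\int_t^\infty\min(1,s^{-2})\,ds\Big\}\le CM_G(t).
\end{equation}
The function equal to $e^{t(x-q)}$ for $x\le q$ and to $0$ otherwise has $|\hat\chi|=1/|z|$, so it qualifies. Therefore
\begin{equation}\label{eq:Hdiff}
|H(q)-H_G(q)|\le CM_G(t)e^{tq}.
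\end{equation}
By Lemma~\ref{lem:gauss}(a), the right side is at most $Cb(t)F_G(q)$. This is the first claim.

For the second, let $w=C_1b(t)$, and let $\chi$ be the symmetric triangular function of height $1$ on $[q,q+w]$. It has total variation $2$ and $\int|\hat\chi|=2\pi$, so it also qualifies. If $t\le t_*:=c_0/C_1$, Lemma~\ref{lem:gauss}(a) applies on all of $[q,q+w]$. With \eqref{eq:pars}, this gives
\[
H(q+w)-H(q)\ge\int\chi(x)F(x)e^{-t(x-q)}\,dx\ge M_G(t)e^{tq}\,(c_0C_1/2-C).
\]
The constant $C$ does not depend on $C_1$. For large $C_1$, the right side exceeds the error in \eqref{eq:Hdiff}. \QED

\subsection{Proof of Lemma \ref{lem:large}}

We construct a sequentially biased assignment that imitates $\mathcal N(0,(\Id+tK)^{-1})$. The biases are computed from a coupled \emph{unbiased} assignment, which keeps them functions of independent variables. We abbreviate $\omega(t),\cI(t),J(t)$ to $\omega,\cI,J$.

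\emph{Step 1: a factorization.} Let $T$ be lower triangular with positive diagonal and $TT^\top=(\Id+tK)^{-1}$. Let $\Gamma$ be its strictly lower part, and put $s_i^2=\sum_j\Gamma_{ij}^2$. Then $\|\Gamma\|_{\rm op}\le2$ and $s_i^2+T_{ii}^2\le1$. From $\Id+tK=(T^{-1})^\top T^{-1}$ we get $T_{ii}^{-2}\le1+tK_{ii}$ and $tT^\top KT=\Id-T^\top T$. Consequently,
\begin{equation}\label{eq:chol}
s_i^2\le1-T_{ii}^2\le tK_{ii},\qquad(T^\top KT)_{ii}\le K_{ii},\qquad|(KT)_{ii}|\le K_{ii},
\end{equation}
where the last bound follows from the second by the Cauchy--Schwarz inequality. Furthermore,
\[
2\cI=\log\det(\Id+tK)+\tr(\Id+tK)^{-1}-N=\sum_is_i^2+\sum_i(T_{ii}^2-1-\log T_{ii}^2).
\]
The $i$th term of the last sum lies in $[0,t^2K_{ii}^2/2]$. Hence
\begin{equation}\label{eq:ssum}
2\cI-t^2/2\le\sum_is_i^2\le2\cI,\qquad\sum_is_i^3\le t\sqrt{2\cI},\qquad\sum_iK_{ii}s_i\le\sqrt{2\cI}.
\end{equation}

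\emph{Step 2: the assignment.} Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$, and let $\mathcal F_i$ be generated by $U_1,\dots,U_i$. Realize $Z_i=(1\{U_i\le r\}-r)/\sigma$. With $\varphi(x)=(r_*/2)\tanh(2x/r_*)-x$, define
\[
\mu=\Gamma Z,\qquad\zeta_i=\varphi(\mu_i)-\E\varphi(\mu_i),\qquad\nu_i=\mu_i+\zeta_i,\qquad
\tilde Z_i=\frac{1\{U_i\le r+\sigma\nu_i\}-r}{\sigma}.
\]
The variable $\nu_i$ is $\mathcal F_{i-1}$-measurable. It is a centered version of $(r_*/2)\tanh(2\mu_i/r_*)$, so $|\sigma\nu_i|\le r_*/2$. Thus $\E(\tilde Z_i\mid\mathcal F_{i-1})=\nu_i$. We have $\varphi(0)=\varphi'(0)=0$, $|\varphi''|\le C$ and $\E\mu_i^4\le Cs_i^4$. It follows that
\begin{equation}\label{eq:mom}
\E\nu_i^4\le Cs_i^4,\qquad\E\zeta_i^2\le Cs_i^4 .
\end{equation}
Given $\mathcal F_{i-1}$, the likelihood ratio of $\tilde Z_i$ relative to the law of $Z_i$ is $1+\nu_i\tilde Z_i\in[1/2,3/2]$. Put $\ell=\sum_i\log(1+\nu_i\tilde Z_i)$. Successive conditioning shows that, for every function $f$,
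\begin{equation}\label{eq:com}
\E\{e^{-\ell}f(\tilde Z)\}=\E f(Z).
\end{equation}

The $i$th summand of $\ell$ has conditional mean $\nu_i^2/2+O(|\nu_i|^3)$ and conditional variance $O(\nu_i^2)$. By \eqref{eq:mom}, $\E|\nu_i^2-\mu_i^2|\le Cs_i^3$. The variable $\|\mu\|^2=Z^\top\Gamma^\top\Gamma Z$ has mean $\sum_is_i^2$ and variance at most $C\|\Gamma^\top\Gamma\|_F^2\le C\sum_is_i^2$. Combining these facts with \eqref{eq:ssum} and $t\ge t_*$,
\begin{equation}\label{eq:ell}
\E|\ell-\cI|\le C(\sqrt{\cI}+t\sqrt{\cI}+t^2)\le Ct\sqrt J .
\end{equation}

\emph{Step 3: the mean imbalance.} Let $\tilde Q=\tilde Z^\top K\tilde Z/2$. Write $\tilde Z=TZ+w+\zeta$, where $w_i=\tilde Z_i-\nu_i-T_{ii}Z_i$. Since $\tr(T^\top KT)=2\omega$,
\[
\E\tilde Q\le\omega+\E w^\top KTZ+\E w^\top Kw+\E\zeta^\top KTZ+\E\zeta^\top K\zeta .
\]
The $w_i$ are bounded martingale differences. Since $\E|\tilde Z_i-Z_i|=\E|\nu_i|$, we have $\E|w_i|\le C(s_i+tK_{ii})$. Only diagonal terms contribute to the two expectations involving $w$. By \eqref{eq:chol} and \eqref{eq:ssum}, their sum is at most
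\[
C\sum_iK_{ii}(s_i+tK_{ii})\le C\sqrt J .
\]
Next, $\E(KTZ)_i^2=\{K(\Id+tK)^{-1}K\}_{ii}\le K_{ii}/t$ and $\E\zeta_i^2\le Cs_i^2tK_{ii}$. So $\E\zeta^\top KTZ\le C\sum_iK_{ii}s_i\le C\sqrt J$.

For the last term, write $K_{ij}=v_i^\top v_j$. The vector $\sum_i\zeta_iv_i$ is a centered function of the independent $Z_j$. The inequality of \citet{ES81} bounds its expected squared norm by half the sum over $j$ of the expected squared change when $Z_j$ is resampled. Resampling moves $\mu_i$ by a bounded multiple of $\Gamma_{ij}$, the multiple being the same for all $i$. By Taylor's formula,
\begin{align*}
\E\zeta^\top K\zeta
&\le C\sum_j\E\Big\|\sum_i\varphi'(\mu_i)\Gamma_{ij}v_i\Big\|^2+C\sum_j\Big(\sum_i\Gamma_{ij}^2\|v_i\|\Big)^2\\
&\le C\|\Gamma\|_{\rm op}^2\sum_iK_{ii}\{\E\varphi'(\mu_i)^2+s_i^2\}\le C\sum_iK_{ii}s_i^2\le Ct .
\end{align*}
Altogether, $\E\tilde Q\le\omega+C\sqrt J$.

\emph{Step 4: conclusion.} Let
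\[
Y=t\tilde Q+\ell+\log M_G(t)+C_0t^2=t(\tilde Q-\omega)+(\ell-\cI)+C_0t^2 .
\]
By \eqref{eq:com} and \eqref{eq:Mup}, $\E e^{-Y}\le1$, so the negative part of $Y$ has mean at most $1$. Step 3 and \eqref{eq:ell} give $\E Y\le Ct\sqrt J$. Hence $\E|Y|\le Ct\sqrt J$, and by \eqref{eq:ell} again, $\E|\tilde Q-\omega|\le C\sqrt J$.

By Markov's inequality, with probability at least $1/2$ we have both $\tilde Q\le\omega+C\sqrt J$ and $\ell\le\cI+Ct\sqrt J$. Now \eqref{eq:com} gives
\[
\PP(Q\le\omega+C\sqrt J)\ge\tfrac12\exp(-\cI-Ct\sqrt J).
\]
The factor $1/2$ can be absorbed into the constant because $t\sqrt J\ge t_*$. \QED

\subsection{Proof of Theorem \ref{thm:main}}

We first prove that, when $\Delta(K)=1$,
\begin{equation}\label{eq:ind}
|m_\alpha(Q)-m|\le C\sqrt L,\qquad\text{where }m=m_\alpha(Q_G)=q(t_0).
\end{equation}

\emph{Lower bound.} Suppose $t_0\le1$. The $\alpha$-quantile $\xi$ of $Q_G$ is at least $m$, so $\xi=q(t)$ for some $t\le t_0$. By \eqref{eq:dual} and Lemmas~\ref{lem:gauss}(b) and~\ref{lem:small},
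\[
m_\alpha(Q)\ge\xi-H(\xi)/\alpha\ge\xi-H_G(\xi)/\alpha-Cb(t)\ge m-C\sqrt L .
\]
Suppose instead that $t_0>1$, and take $t=\min(t_0,\sqrt L)$. For a density $\psi\le1/\alpha$, Jensen's inequality gives $e^{-t\E(\psi Q)}\le M(t)/\alpha$. By \eqref{eq:Mup},
\[
m_\alpha(Q)\ge\omega(t)-\{L-\cI(t)\}/t-C_0t .
\]
Here $\omega(t)\ge\omega(t_0)\ge m-1$ and $t\le\sqrt L$. Also, $\{L-\cI(t)\}/t\le C\sqrt L$: this follows from Lemma~\ref{lem:gauss}(b) if $t=t_0$, and from $\cI\ge0$ if $t=\sqrt L$. The lower bound follows.

\emph{Upper bound.} Put $\Theta(t)=\cI(t)+C_2t\sqrt{J(t)}$. We claim that
\begin{equation}\label{eq:up}
m_\alpha(Q)\le q(t_1)+C\sqrt L
\end{equation}
for $t_1\le t_0$ in each of two cases: (i) $t_1\le t_*$; (ii) $t_1\ge t_*$ and $\Theta(t_1)\le\log(1/\alpha)$.

In case (i), let $w=C_1\sqrt{5L}$, and consider $x-H(x)/\alpha$ in \eqref{eq:dual}. If $x\le q(t_1)+w$, it is at most $q(t_1)+w$. Otherwise $x=q(t)+w$ with $t<t_1$, and Lemma~\ref{lem:small} gives $H(x)\ge H_G(q(t))$. Then
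\[
x-H(x)/\alpha\le w+q(t)-H_G(q(t))/\alpha\le w+m\le w+q(t_1).
\]
In case (ii), $\cI(t_1)\le L$ and $t_1^2\le L$, so $J(t_1)\le3L$. By Lemma~\ref{lem:large}, the $\alpha$-quantile of $Q$ is at most $\omega(t_1)+C\sqrt L$. This proves \eqref{eq:up}.

We now choose $t_1$. If $t_0\le t_*$, take $t_1=t_0$. If $t_0>t_*$, take the largest $t\in[t_*,t_0]$ with $\Theta(t)\le\log(1/\alpha)$, or $t_1=t_*$ if there is none. Then \eqref{eq:up} applies, and we are done if $t_1=t_0$. Otherwise $t_1\ge t_*$, $\Theta(t_1)\ge L-1$ and $J(t_1)\le4L$. Using $\cI'(t)=-t\omega'(t)$ and $\cI(t_0)\le L+1$,
\[
q(t_1)-m\le\frac{\cI(t_0)-\cI(t_1)+1}{t_1}\le\frac3{t_*}+C_2\sqrt{J(t_1)}\le C\sqrt L .
\]
This proves \eqref{eq:ind}.

\emph{Return to complete randomization.} Let $K$ be any positive semidefinite matrix with $K\one=0$. The covariance of $Z_*$ is $\frac N{N-1}(\Id-\one\one^\top/N)$, so $Z_*^\top KZ_*$ has the law of $\frac N{N-1}G^\top KG$. This factor changes $m_\alpha$ by at most $\tr K/(N-1)\le2\Delta(K)$. Rescaling \eqref{eq:ind} and applying Lemma~\ref{lem:hajek}, we obtain
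\begin{equation}\label{eq:K}
|m_\alpha(Z_0^\top KZ_0)-m_\alpha(Z_*^\top KZ_*)|\le C\Delta(K)\sqrt L .
\end{equation}
Take $K_{ij}=(X_i-\bar X)^\top\Lambda_\pi(X_j-\bar X)/(Nr_0r_1)$. Then $d_\pi=Z_0^\top KZ_0$, the variable $Z_*^\top KZ_*$ has the law of $\chi^2_\lambda$, and
\[
\Delta(K)=\tr K\sqrt{\kappa_\pi/N}\le S_\pi\sqrt{\kappa_\pi/N}.
\]
Both lower-tail means lie in $[0,S_\pi]$. Theorem~\ref{thm:exact}(b) completes the proof. \QED

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $X_{ij}=1\{i=j\}$ for $j\le k$. Let $\Lambda_\pi$ be the identity on these $k$ coordinates and zero elsewhere. Then $D_j=\pm2/N$ for $j\le k$ under every assignment, so $m_\alpha(d_\pi)=d_\pi=S_\pi=4k/N$. We have $\sum_iq_i=k(1-1/N)$, $\max_iq_i\le1$, and $q_i\ge(1-1/N)^2$ for $i\le k$. These give the stated bounds on $\kappa_\pi$.

The relevant block of $V_{xx}$ is $\frac4{N-1}(\Id_k-\one\one^\top/N)$, so $k-1$ of the weights in $\chi^2_\lambda$ equal $4/(N-1)$. Let $j=\min\{k-1,\lfloor\log_2(1/\alpha)\rfloor\}\ge1$. Split the corresponding Gaussian coordinates into $j$ blocks, each of size at least $(k-1)/(2j)$. Condition on the event that every block's sum of squares is below its median. This event has probability $2^{-j}\ge\alpha$.

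In a block of size $n$, the conditioning lowers the mean by
\[
\E|\chi^2_n-\operatorname{med}\chi_n^2|\ge\tfrac12\E|\chi^2_n-n|\ge c\sqrt n .
\]
The last step is H\"older's inequality with the central moments $2n$ and $12n^2+48n$. By \eqref{eq:dual},
\[
S_\pi-m_\alpha(\chi^2_\lambda)\ge c\sqrt{jk}/N\ge cS_\pi\min\{1,\sqrt{L/k}\}.
\]
Since $1/k\ge\kappa_\pi/(2N)$, the claim follows. \QED

\subsection{Proofs of Corollaries \ref{cor:range} and \ref{cor:thr}}

For Corollary~\ref{cor:range}, pass to subsequences. If $\kappa_\pi L=o(N)$, apply Theorem~\ref{thm:main}. If $\kappa_\pi p=o(N)$, put $L_0=\sqrt{pN/\kappa_\pi}$ and $\alpha_0=e^{1-L_0}$, so that $\kappa_\pi L_0=o(N)$ and $L_0/p\to\infty$. Theorem~\ref{thm:main} covers $\alpha\ge\alpha_0$. For $\alpha<\alpha_0$, monotonicity in $\alpha$ and Theorem~\ref{thm:main} at $\alpha_0$ place both lower-tail means in $[0,m_{\alpha_0}(\chi^2_\lambda)+o(S_\pi)]$. Conditioning each $G_j^2$ to lie below its $\alpha_0^{1/p}$-quantile gives
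\[
m_{\alpha_0}(\chi^2_\lambda)\le S_\pi\,m_{\alpha_0^{1/p}}(\chi^2_1)=o(S_\pi).
\]
The converse is Theorem~\ref{thm:sharp} with $k=\min(p,N-1)$.

For Corollary~\ref{cor:thr}, Theorem~\ref{thm:main} gives
\[
\Big|\int_0^{\alpha'}(a_u-\xi_{u,\lambda})\,du\Big|\le C\alpha S_\pi\sqrt{\kappa_\pi L/N}
\qquad\text{for }\alpha'\in\{(1-\delta)\alpha,\ \alpha,\ (1+\delta)\alpha\}.
\]
Quantiles are nondecreasing, so
\[
\delta\alpha\,a_\alpha\le\int_\alpha^{(1+\delta)\alpha}a_u\,du\le\delta\alpha\,\xi_{(1+\delta)\alpha,\lambda}+\alpha\varepsilon .
\]
The lower bound follows in the same way from the interval $[(1-\delta)\alpha,\alpha]$. \QED

\subsection{Proofs of Theorem \ref{thm:freq} and Corollary \ref{cor:freq}}

Let $\mathcal M$ be the set of matrices $\E_PZ_0Z_0^\top$ with $P\in\cD_\alpha$, and define $\mathcal M^*$ in the same way from $\cD_\alpha^*$. Both sets are convex and compact. For $\mathcal M^*$, compactness follows from the weak-$*$ compactness of the set of densities bounded by $1/\alpha$.

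Fix $\Sigma^*\in\mathcal M^*$, and consider
\[
\tr\{K(\Sigma-\Sigma^*)\}-\sum_ix_iK_{ii}.
\]
Here $K$ ranges over positive semidefinite matrices with $K\one=0$ and $\tr K=1$, while $\Sigma\in\mathcal M$ and $\|x\|\le C\sqrt L$, with $C$ as in \eqref{eq:K}. For each $K$, the minimum over $(\Sigma,x)$ equals
\[
m_\alpha(Z_0^\top KZ_0)-\tr(K\Sigma^*)-C\sqrt L\,\Delta(K).
\]
This is at most $0$, by \eqref{eq:dual} and \eqref{eq:K}. The function is affine in $K$ and in $(\Sigma,x)$, and both domains are compact and convex. By the minimax theorem, a single pair $(\Sigma,x)$ makes it nonpositive for all $K$. Taking $K$ proportional to $\tilde y\tilde y^\top$ gives
\[
\tilde y^\top\Sigma\tilde y\le\tilde y^\top\Sigma^*\tilde y+C\sqrt L\Big(\sum_i\tilde y_i^4\Big)^{1/2}.
\]
Divide by $Nr_0r_1$ and use $V_{\tau\tau}=\|\tilde y\|^2/\{(N-1)r_0r_1\}$. This proves the first statement of the theorem. The second follows by exchanging $\mathcal M$ and $\mathcal M^*$, since \eqref{eq:K} is two-sided.

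For the corollary, put $B=\sum_iZ_{*i}(X_i-\bar X)/\sqrt{Nr_0r_1}\sim\mathcal N(0,V_{xx})$. Let $P^*$ be the law of $Z_*$ given $B^\top\Lambda_\pi B\le\xi_{\alpha,\lambda}$. The variable $\tilde y^\top Z_*/\sqrt{Nr_0r_1}$ is the sum of $\beta_y^\top B$ and a centered Gaussian variable that is independent of $B$ and has variance $(1-R^2)V_{\tau\tau}$. Hence $\MSE_y(P^*)$ equals the first two terms of the stated bound, and Theorem~\ref{thm:freq} applies. \QED

\end{document}
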